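\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}

\title[Equidistribution of the realizations of the widths]{On the equidistribution of the minimal hypersurfaces and geodesics that realize the widths}
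\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marques, Neves and Song asked whether the minimal hypersurfaces that realize the volume spectrum are the ones that equidistribute. We answer this on average. For a Baire-generic metric on a closed $n$-manifold, $3\leq n\leq 7$, the $p$-width is realized by a unique min-max hypersurface $\Sigma_p$. We prove that $\Sigma_1,\Sigma_2,\dots,\Sigma_P$, each taken once and in this order, equidistribute in logarithmic mean along a sequence $P\to\infty$. When the Ricci curvature is positive, the same holds for ordinary means, and even for means over windows of consecutive indices whose length grows arbitrarily slowly. We also show that the closed geodesics ($n=2$) and stationary geodesic nets ($n\geq3$) that realize the widths of $1$-cycles of a generic metric equidistribute on average along an increasing sequence of indices.
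\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Marques, Neves and Song \cite{MNS}, a generic metric on a closed manifold $M^n$, $3\leq n\leq 7$, has an equidistributed sequence of closed embedded minimal hypersurfaces. Li and Staffa \cite{LiStaffa} obtained the analogous statement for closed geodesics on surfaces and for stationary geodesic nets. Both proofs start from the Weyl law for the widths $\omega_p$, which are a nonlinear counterpart of the eigenvalues of the Laplacian. However, the sequences they produce are not tied to the widths of the metric in question. Their terms come from min-max constructions for auxiliary metrics, and are then perturbed and repeated with frequencies chosen to make the average come out right.

The introduction of \cite{MNS} therefore asks ``whether the minimal hypersurfaces realizing the width are the ones that become equidistributed''. This paper addresses that question.

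Let $V$ be a $k$-dimensional submanifold with multiplicities, of total mass $|V|_g$, and let $h$ be a continuous symmetric $2$-tensor on $M$. We measure the failure of equidistribution by
\begin{equation}\label{eq:D}
D_g(V,h)=\frac{1}{|V|_g}\int_V\tr_{V,g}h-\frac kn\,\frac{1}{\Vol(M,g)}\int_M\tr_g h,
\end{equation}
where $\tr_{V,g}$ is the trace on the tangent spaces of $V$. For $h=fg$, this is $k$ times the difference between the averages of $f$ over $V$ and over $M$. We write $\|h\|_g$ for the maximum over $M$ of the operator norm of $h$. Throughout, $M$ is connected. Our main result is the following.

\begin{theorem}\label{thm1}
Let $M$ be a closed $n$-manifold, $3\leq n\leq7$. A Baire-generic $C^\infty$ metric $g$ on $M$ has the following properties. For each $p$ there is exactly one closed, embedded, two-sided minimal hypersurface $\Sigma_p$, possibly disconnected, with area $\omega_p(M,g)$ and Morse index at most $p$. There are integers $P_j\to\infty$ such that for every continuous $f:M\to\R$
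\[
\lim_{j\to\infty}\frac1{\log P_j}\sum_{p=1}^{P_j}\frac1p\,\frac{\int_{\Sigma_p}f}{|\Sigma_p|_g}=\frac{\int_Mf}{\Vol(M,g)}.
\]
More generally, $\frac1{\log P_j}\sum_{p\leq P_j}\frac1pD_g(\Sigma_p,h)\to0$ for every continuous symmetric $2$-tensor $h$.
\end{theorem}

The existence of $\Sigma_p$ is Zhou's theorem \cite{Zhou}, and its uniqueness is a routine consequence of transversality. What is new is the limit, in which no hypersurface is selected, omitted or repeated, and the weights do not depend on $g$. With positive Ricci curvature much less averaging is needed.

\begin{theorem}\label{thm2}
Let $M$ be as in Theorem \ref{thm1}. For a Baire-generic metric $g$ in the open set of metrics with positive Ricci curvature, the following hold.
\begin{enumerate}[(a)]
\item There are integers $P_j\to\infty$ such that for every continuous $f:M\to\R$
\[
\lim_{j\to\infty}\frac{\sum_{p=1}^{P_j}\int_{\Sigma_p}f}{\sum_{p=1}^{P_j}|\Sigma_p|_g}=\frac{\int_Mf}{\Vol(M,g)}.
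\]
\item For all $m,K\geq1$ and all continuous symmetric $2$-tensors $h_1,\dots,h_K$ with $\|h_i\|_g\leq1$,
\[
\liminf_{P\to\infty}\ \max_{1\leq i\leq K}\Big|\frac1m\sum_{p=P+1}^{P+m}D_g(\Sigma_p,h_i)\Big|\leq\frac{2(n-1)K}{m}.
\]
\end{enumerate}
\end{theorem}

By (b) and a diagonal argument, for any sequence $m_j\to\infty$, however slow, there are $P_j\to\infty$ such that the blocks $\Sigma_{P_j+1},\dots,\Sigma_{P_j+m_j}$ equidistribute.

The last theorem also covers the settings of \cite{LiStaffa}. There, multiplicities prevent us from keeping all the indices, but the equidistributed objects still realize the widths, and no index is used twice.

\begin{theorem}\label{thm3}
Let $M$ be a closed $n$-manifold, $n\geq2$. Let $k=1$, or let $k=n-1$ and $3\leq n\leq7$. For a Baire-generic $C^\infty$ metric $g$ the following holds. For each $p$, let $V_p$ be any realization of the $k$-dimensional $p$-width, in the sense of Definition \ref{def:real}. Thus $V_p$ is a union of closed geodesics if $n=2$, a stationary geodesic net if $k=1$ and $n\geq3$, and $\Sigma_p$ otherwise. Then there are $p_1<p_2<\cdots$ such that for every continuous symmetric $2$-tensor $h$
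\[
\lim_{N\to\infty}\frac1N\sum_{i=1}^ND_g(V_{p_i},h)=0.
\]
\end{theorem}

\begin{remark}
All three theorems concern averages. We do not prove that $\Sigma_p$ equidistributes individually, even along a subsequence. Nor do we prove that the means in Theorems \ref{thm1} and \ref{thm2} converge along the full sequence of integers $P$.
\end{remark}

Generic density was proved by Irie \cite{Irie} for closed geodesics on surfaces, by Irie, Marques and Neves \cite{IMN} for minimal hypersurfaces, and by Liokumovich and Staffa \cite{LS} for geodesic nets. Irie \cite{Irie2} carried the method of \cite{MNS} over to Reeb flows in dimension three, and an equidistributed sequence of pairwise distinct Reeb orbits is obtained in \cite{ECH}. Recent work has moved from $M$ to the bundle of tangent planes: see De Rosa and Halavati \cite{DH}, and, for geodesics on surfaces, Li and Li \cite{LiLi} and Liu and Ures \cite{LU}. To our knowledge, the question of \cite{MNS} quoted above has remained open.

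We now explain the proof. Let $w_p(g)$ be twice the logarithm of the ratio between $\omega_p(M,g)$ and the value predicted by the Weyl law, so that $w_p\to0$. Where $w_p$ is differentiable, its derivative in the direction $h$ is $D_g(\Sigma_p,h)$. The idea of \cite{MNS} is to restrict $w_p$ to a family of metrics with $K$ parameters and to look at an approximate critical point. But $w_p$ is only Lipschitz, and the critical point may be a corner at which several hypersurfaces tie for the same width. The function $\max(t,-t)$ is a model: its slopes are $\pm1$ arbitrarily near its minimum. At a corner one only learns that some convex combination of the tied hypersurfaces is nearly equidistributed. This information is lost for the widths as soon as the tie is broken.

We apply the minimization to an average $F=\sum_pc_pw_p$ of many widths instead. Each tie is a linear relation with integer coefficients among areas of minimal hypersurfaces. In a generic family with $K$ parameters, at most $K$ independent relations hold at any one point. If $\Ric>0$, it follows that at most $K$ of the widths have a corner at the minimum of $F$. Their total weight is small, so $F$ is almost differentiable there. Hence \emph{every} choice of realizations is nearly equidistributed on average, and this conclusion survives perturbation. The effect resembles the Shapley--Folkman lemma \cite{Starr}.

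Two difficulties arise without a curvature assumption. First, $\Sigma_p$ may be disconnected, so one relation may create corners in many widths. With multiplicity one, a relation has a significant effect on only boundedly many dyadic ranges of $p$, and this is why logarithmic means appear. Second, the minimum may occur at a metric with a degenerate stable hypersurface, where multiplicity one can fail \cite{WZ}. Such a degeneracy uses up one parameter, so the corner has fewer directions than the family. We then minimize again on a generic translate of a smaller family, and repeat until no such hypersurface is left.

Section \ref{sec:prelim} collects definitions and the results we quote. Section \ref{sec:derivative} computes derivatives of the widths. Section \ref{sec:aux} contains the transversality statement and the repeated minimization. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec:main}, and Theorem \ref{thm3} in Section \ref{sec:curves}.

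\section{Preliminaries}\label{sec:prelim}

Let $\cM$ be the space of smooth metrics on $M$ with the $C^\infty$ topology. It is a Baire space, and so are its open subsets. The word \emph{tensor} will mean symmetric $2$-tensor. We consider three cases:
\[
\text{(H)}\ \ k=n-1,\ 3\leq n\leq7;\qquad \text{(G)}\ \ k=1,\ n=2;\qquad \text{(N)}\ \ k=1,\ n\geq3.
\]

\begin{definition}[Widths]
Let $\mathcal Z_k$ be the space of mod $2$ flat $k$-cycles in $M$ that bound, and let $\bar\lambda\in H^{n-k}(\mathcal Z_k;\mathbb Z_2)$ be the class that detects sweepouts of $M$. A \emph{$p$-sweepout} is a continuous map $\Phi:X\to\mathcal Z_k$ from a finite simplicial complex, with no concentration of mass, such that $\Phi^*\bar\lambda^p\neq0$. The \emph{$p$-width} $\omega_p(g)=\omega_p(M,g)$ is the infimum over all $p$-sweepouts of $\sup_x|\Phi(x)|_g$. See \cite{Gromov,Guth,LMN}.
\end{definition}

\begin{theorem}[Weyl law; \cite{LMN} for $k=n-1$, \cite{GL,StaffaWeyl} for $k=1$]
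There is $\alpha=\alpha(n,k)>0$ such that for every $g\in\cM$
\[
w_p(g):=2\log\frac{\omega_p(g)}{\alpha\,p^{(n-k)/n}\Vol(M,g)^{k/n}}\longrightarrow0\qquad\text{as }p\to\infty.
\]
\end{theorem}

If $e^{-s}g\leq g'\leq e^sg$, comparing masses and volumes gives
\begin{equation}\label{eq:lip}
|w_p(g)-w_p(g')|\leq2ks\qquad\text{for all }p.
\end{equation}
Thus $w_p\to0$ uniformly on compact subsets of $\cM$. Also, $w_p(g)$ is bounded uniformly in $p$ and locally uniformly in $g$.

\begin{definition}[Prime objects]
A \emph{prime object} of $g$ is a connected closed embedded minimal hypersurface in case (H), and a primitive closed geodesic in case (G). In case (N) it is an embedded stationary geodesic net on a good weighted multigraph, in the sense of \cite[Section 2]{LiStaffa}; this includes embedded closed geodesics.
\end{definition}

We regard a finite sum $V=\sum m_aS_a$ of prime objects, with positive integer coefficients, as a varifold with respect to a fixed background metric. Then $|V|_g$ and $D_g(V,h)$ are continuous in $(g,V)$. From \eqref{eq:D},
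\begin{equation}\label{eq:bound}
|D_g(V,h)|\leq2k\|h\|_g,\qquad |D_g(V,h)-D_g(V',h)|\leq2k\|h\|_g.
\end{equation}

\begin{theorem}[Structure theorem \cite{White,Staffa}]\label{thm:structure}
Fix $q$ large. The pairs $(g,S)$, where $g$ is a $C^q$ metric and $S$ is a prime object of $g$, form a countable union of second countable $C^2$ Banach manifolds. On each of them the projection $(g,S)\mapsto g$ is a $C^2$ Fredholm map of index $0$.
\end{theorem}

\begin{definition}
For a connected closed embedded hypersurface $S$, let $\lambda(g,S)$ be the lowest eigenvalue of $-\Delta_S-|A|^2-\Ric_g(N,N)$ acting on functions on $S$. Here $A$ is the second fundamental form and $N$ is a local unit normal. A minimal $S$ is \emph{degenerate stable} if $\lambda(g,S)=0$. Equivalently, $S$, or its two-sided double cover if $S$ is one-sided, carries a positive Jacobi field.
\end{definition}

\begin{theorem}[Compactness; {\cite[Theorems 2.3 and A.6]{Sharp}}, \cite{ACS}]\label{thm:sharp}
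In case (H), let $g_i\to g$ in $\cM$. Let $\Sigma^i$ be closed embedded $g_i$-minimal hypersurfaces with bounded area and index. Then a subsequence converges as varifolds to $\sum m_aS_a$, where the $S_a$ are distinct prime objects of $g$. If $m_a\geq2$, then $S_a$ is degenerate stable. If the $\Sigma^i$ are connected, the sum has one term.
\end{theorem}

The positive Jacobi field is the limit of the normalized distance between the top and bottom sheets of $\Sigma^i$ over the two-sided cover of $S_a$. It does not matter whether these sheets belong to the same component.

\begin{definition}[Realizations]\label{def:real}
In cases (G) and (N), let $\cV_p(g)$ be the set of finite sums of prime objects of $g$ with total length $\omega_p(g)$.

In case (H), let $\cW_p(g)$ be the set of closed embedded two-sided minimal hypersurfaces of $g$, possibly disconnected, with area $\omega_p(g)$ and index at most $p$. Let $\cV_p(g)$ be the set of varifold limits of sequences $\Sigma^i\in\cW_p(g_i)$ with $g_i\to g$. Note that $\cW_p(g)\subseteq\cV_p(g)$.

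The elements of $\cV_p(g)$ are the \emph{realizations} of $\omega_p(g)$.
\end{definition}

\begin{lemma}\label{lem:usc}
The set $\cV_p(g)$ is nonempty and consists of finite sums of prime objects of total mass $\omega_p(g)$. If $g_i\to g$ and $V_i\in\cV_p(g_i)$, then a subsequence of $(V_i)$ converges to an element of $\cV_p(g)$.
\end{lemma}

\begin{proof}
In case (H), $\cW_p(g)$ is nonempty for bumpy $g$ by \cite[Theorem A]{Zhou}, and bumpy metrics are generic \cite{White,White2}. Both assertions follow from Theorem \ref{thm:sharp}, the continuity of $\omega_p$ and a diagonal argument.

In case (G), nonemptiness is proved in \cite{CM}. The injectivity radius bounds the number of closed geodesics in $V_i$, so compactness follows from the Arzel\`a--Ascoli theorem.

In case (N), the width is the length of a stationary geodesic net by Almgren--Pitts theory \cite{Pitts,LS}. A subsequence of $(V_i)$ converges to a stationary integral $1$-varifold by Allard's theorem \cite{Allard}, applied after choosing convergent isometric embeddings of $(M,g_i)$. This varifold is a finite net \cite{AA}, and every finite stationary net is a sum of prime objects \cite[Lemma 2.5]{LS}.
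\end{proof}

We refer to the second assertion as \emph{upper semicontinuity}. It shows that $\cV_p(g)$ is compact. It also shows that a strict inequality between continuous functions of $(g,V_1,\dots,V_P)$, if valid for all choices $V_p\in\cV_p(g)$, remains valid for all choices at nearby metrics.

\begin{definition}[Relations]
In case (H), a \emph{relation} for $g$ is a finite formal sum $\sum d_aS_a$ of distinct prime objects, with $d_a\in\mathbb Z$ and $\sum d_a|S_a|_g=0$. Let $\cR(g)$ be the real vector space spanned by the relations, and let $\rho(g)=\dim\cR(g)$, which may be infinite. Put $\iota(g)=1$ if $g$ has a degenerate stable prime object, and $\iota(g)=0$ otherwise.
\end{definition}

If $V,V'\in\cV_p(g)$, then $V-V'$ is a relation.

\begin{notation}
Choose a sequence $(e_i)$ that is dense in the space of smooth tensors. Let $B=\ell^1$, and let $b=(b_i)\in B$ stand for the tensor $\sum_i2^{-i}(1+\|e_i\|_{C^i})^{-1}b_ie_i$. This defines a continuous linear map with dense image from a separable Banach space into the smooth tensors. Perturbing by elements of $B$ lets us use the Sard--Smale theorem \cite{Smale} without leaving $\cM$.
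\end{notation}

\section{The derivative of the widths}\label{sec:derivative}

This section applies to all three cases. The next proposition is a variant of \cite[Lemma 2]{MNS} and \cite[Proposition 4.1]{LiStaffa}. We need the formula for every realization, rather than for one of them.

\begin{proposition}\label{prop:ae}
Let $g\in\cM$, let $h$ be a smooth tensor, and write $g_{b,t}=g+b+th$. For $b$ in a residual subset of $B$ and almost every $t$ for which $g_{b,t}$ is a metric,
\[
\frac{d}{dt}w_p(g_{b,t})=D_{g_{b,t}}(V,h)\qquad\text{for all $p$ and all }V\in\cV_p(g_{b,t}).
\]
\end{proposition}

\begin{proof}
The derivative of $(b,t)\mapsto g_{b,t}$ has dense image in the $C^q$ tensors. This map is therefore transverse to the Fredholm projections of Theorem \ref{thm:structure}. So the triples $(b,t,S)$, with $S$ a prime object of $g_{b,t}$, form countably many second countable $C^2$ manifolds whose projections to $B$ are Fredholm of index $1$. Let $b$ be a regular value of all these projections. Such $b$ form a residual set, and the fibre $Z$ over $b$ is a countable union of curves.

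The critical values of the function $t$ on $Z$ form a null set. Its regular points are covered by countably many arcs $t\mapsto(t,S_j(t))$. Put $a_j(t)=|S_j(t)|_{g_{b,t}}$. Since $S_j(t)$ is stationary,
\[
a_j'(t)=\frac12\int_{S_j(t)}\tr_{S_j(t),g_{b,t}}h.
\]
There are countably many finite sums $a$ of the $a_j$ with positive integer coefficients, each defined on an open set. The function $\omega_p(t)=\omega_p(g_{b,t})$ is locally Lipschitz by \eqref{eq:lip}. Discard the critical values above, the points where some $\omega_p$ is not differentiable, and the isolated points of all the sets $\{a=\omega_p\}$. We have discarded a null set.

Let $t$ be a remaining point and let $V\in\cV_p(g_{b,t})$. Each prime object in $V$ lies on one of the arcs. So there is a sum $a$ with $a(t)=\omega_p(t)$ and $a'(t)=\frac12\int_V\tr_Vh$. As $t$ is not isolated in $\{a=\omega_p\}$, we get $\omega_p'(t)=a'(t)$. Finally, the derivative of the volume is $\frac12\int_M\tr h$, and the formula follows.
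\end{proof}

\begin{corollary}\label{cor:dini}
For every $g\in\cM$, every smooth tensor $h$ and every $p$,
\[
\limsup_{s\to0^+}\frac{w_p(g+sh)-w_p(g)}{s}\leq\max_{V\in\cV_p(g)}D_g(V,h).
\]
\end{corollary}

\begin{proof}
Let $L$ be larger than the right side. By upper semicontinuity there is $s_0>0$ such that $D_{g_{b,t}}(V,h)<L$ for all small $b$, all $t\in[0,s_0]$ and all $V\in\cV_p(g_{b,t})$. Integrating Proposition \ref{prop:ae} gives $w_p(g_{b,s})-w_p(g_{b,0})\leq Ls$ for $s\leq s_0$ and for small $b$ in a residual set. Let $b\to0$.
\end{proof}

\section{Some auxiliary results}\label{sec:aux}

In this section and the next we are in case (H). We first count the ties and degeneracies that can occur simultaneously in a generic family.

\begin{proposition}\label{prop:codim}
Let $g_0\in\cM$, and let $t\mapsto h_t$ be a linear map from a finite dimensional space $E$ to the smooth tensors. For $b$ in a residual subset of $B$, every metric of the form $g=g_0+b+h_t$, $t\in E$, satisfies
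\[
\rho(g)+\iota(g)\leq\dim E.
\]
\end{proposition}

\begin{proof}
By separability, there is a countable family of hypersurfaces with tubular neighbourhoods such that every connected closed embedded smooth hypersurface is a normal graph over one of them. Fix the following data, for which there are countably many choices:
\begin{itemize}
\item members $T_1,\dots,T_l$ of this family, with repetitions allowed;
\item $\iota\in\{0,1\}$ and $r=\dim E+1-\iota$;
\item an integer $r\times l$ matrix $R$ of rank $r$.
\end{itemize}
Consider the open set of triples $(b,t,u)$ with the following properties: $g=g_0+b+h_t$ is a metric, $u=(u_1,\dots,u_l)$ consists of $C^{2,1/2}$ normal sections along $T_1,\dots,T_l$, and their graphs $S_1,\dots,S_l$ are defined and pairwise distinct. Let $H_a$ be the Euler--Lagrange operator of the functional $u_a\mapsto|S_a|_g$. It takes values in the $C^{0,1/2}$ normal sections. Define
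\[
\Psi(b,t,u)=\Big((H_a)_{a\leq l},\ R\,(|S_a|_g)_{a\leq l},\ \lambda(g,S_1)\Big),
\]
omitting the last entry if $\iota=0$. This map is smooth; for the last entry we use that the lowest eigenvalue is simple. At a zero of $\Psi$ the $S_a$ are smooth and minimal, and each $D_{u_a}H_a$ is a formally self-adjoint elliptic operator. So $D_u\Psi$ is Fredholm of index $-(r+\iota)$.

We claim that $D\Psi$ is onto at every zero. Its range contains that of $D_u\Psi$, so it is closed. Since $B$ has dense image, we may therefore use arbitrary smooth variations of the metric in proving the claim. By unique continuation, $S_a\cap S_{a'}$ is nowhere dense in $S_a$ for $a\neq a'$. Choose small balls $U_a$ such that $U_a$ meets $S_a$ in a disc and meets no other $S_{a'}$.

Consider first the first two entries of $\Psi$, and a linear functional that annihilates the range of their derivative. The areas have zero derivative in $u$. Hence the functional is given by sections $v_a\in\ker D_{u_a}H_a$ and a vector $y\in\R^r$. Vary the metric in the direction $2fg$, with $f$ supported in $U_a$. The area of any hypersurface $S$ then has derivative $(n-1)\int_Sf$. Let $\psi_a$ be the normal speed of the variation of $S_a$ given by $v_a$. Differentiating $\int_Sf$ along this variation and using minimality, we see that the functional vanishes on our direction exactly when
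\[
\int_{S_a}\big(\psi_a\,\partial_Nf+(R^Ty)_a\,f\big)=0.
\]
The restrictions of $f$ and $\partial_Nf$ to the disc can be prescribed independently. So $(R^Ty)_a=0$, and $v_a$ vanishes on an open set. Unique continuation gives $v_a=0$ for all $a$, and $y=0$ because $R$ has rank $r$. Thus the derivative of the first two entries is onto.

For the last entry we use the perturbation of \cite[Proposition 2.3]{IMN}. Take $f$ supported in $U_1$, with $f=0$ and $df=0$ along $S_1$. Require that $\Hess f(N,N)$ be nonnegative and not identically zero on $S_1$. For the metrics $e^{2sf}g$, all the $S_a$ remain minimal, and their induced metrics and second fundamental forms do not change. On $S_1$, the term $\Ric(N,N)$ changes by $-(n-1)s\Hess f(N,N)$. So the first two entries of $\Psi$ are constant, while
\[
\frac{d}{ds}\Big|_{s=0}\lambda(e^{2sf}g,S_1)=(n-1)\int_{S_1}\Hess f(N,N)\,\varphi^2>0,
\]
where $\varphi$ is the normalized first eigenfunction. This proves the claim.

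Consequently $\Psi^{-1}(0)$ is a smooth Banach manifold. It is second countable, because its points have smooth $u$. Its projection to $B$ is Fredholm of index $\dim E-(r+\iota)=-1$. By the Sard--Smale theorem the image of this projection is meagre.

Finally, suppose that $g=g_0+b+h_t$ has $\rho(g)+\iota(g)>\dim E$. Take $\iota=\iota(g)$ and choose $r$ independent relations. List the hypersurfaces that occur in them, together with a degenerate stable one placed first if $\iota=1$. This exhibits $b$ as a point of one of our countably many meagre sets.
\end{proof}

\begin{corollary}\label{cor:unique}
For generic $g$ and every $p$, the set $\cV_p(g)=\cW_p(g)$ has exactly one element $\Sigma_p$.
\end{corollary}

\begin{proof}
Proposition \ref{prop:codim} with $E=0$ shows that the metrics with no nonzero relation are dense. For these metrics each $\cV_p$ is a single point. Fix a distance inducing varifold convergence. By upper semicontinuity, the set of metrics for which $\cV_p$ has diameter less than $1/j$ is open, and we have just seen that it is dense. Intersect these sets over $p$ and $j$, and intersect with the bumpy metrics, for which $\cW_p\neq\emptyset$.
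\end{proof}

The next lemma is an instance of the Lusternik--Schnirelmann argument of Gromov and Guth \cite{Gromov,Guth}. It is needed only for Theorem \ref{thm2}.

\begin{lemma}\label{lem:LS}
If $\cV_{p+1}(g)$ is finite, then $\omega_p(g)<\omega_{p+1}(g)$.
\end{lemma}

\begin{proof}
Choose a smooth function $f\geq0$ that vanishes on the supports of all elements of $\cV_{p+1}(g)$ and equals $1$ on a small ball $U$. Put $g_s=(1+2sf)g$. Corollary \ref{cor:dini} gives $\omega_{p+1}(g_s)\leq\omega_{p+1}(g)+o(s)$ as $s\to0^+$. It therefore suffices to find $c>0$ such that
\begin{equation}\label{eq:LS}
\omega_{p+1}(g_s)\geq\omega_p(g)+cs\qquad\text{for }s>0.
\end{equation}

Let $\Phi:X\to\mathcal Z_{n-1}$ be a $(p+1)$-sweepout. Each $\Phi(x)$ bounds two complementary sets. The resulting double cover of $X$ is classified by $\Phi^*\bar\lambda$; see \cite[Section 5]{MN}. Let $v=\Vol(U,g)$ and $\phi(x)=|\Vol(\Omega\cap U,g)-v/2|$, where $\Omega$ is either set bounded by $\Phi(x)$. Subdivide $X$ so that the continuous function $\phi$ oscillates by less than $v/8$ on each simplex. Let $Y$ be the union of the closed simplices on which $\min\phi\leq v/8$, and let $Y'$ be the union of the other closed simplices.

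Over $Y'$ the double cover has a section, namely the set that fills more than half of $U$. So $\Phi^*\bar\lambda$ vanishes on $Y'$. Since $\Phi^*\bar\lambda^{p+1}\neq0$, the class $\Phi^*\bar\lambda^p$ does not vanish on $Y$. Thus $\Phi|_Y$ is a $p$-sweepout.

On $Y$ we have $\phi<v/4$. By the relative isoperimetric inequality, $\Phi(x)$ has $g$-mass at least some $c=c(U,g)>0$ in $U$ for $x\in Y$. Hence $|\Phi(x)|_{g_s}\geq|\Phi(x)|_g+cs$ on $Y$. Taking the supremum over $Y$ and then the infimum over $\Phi$ proves \eqref{eq:LS}.
\end{proof}

By \emph{weights} we mean a finitely supported sequence $c=(c_p)_{p\geq1}$ of nonnegative numbers with sum $1$. Given weights $c$ and smooth tensors $h_1,\dots,h_K$, define
\[
\cD_c(g)=\Big\{\Big(\sum_pc_pD_g(V_p,h_i)\Big)_{1\leq i\leq K}:\ V_p\in\cV_p(g)\Big\}\subseteq\R^K.
\]
This set is compact and depends upper semicontinuously on $g$. We also put
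\[
\osc_p(g,h)=\max_{V,V'\in\cV_p(g)}\big(D_g(V,h)-D_g(V',h)\big).
\]
The following proposition is the main step of the paper.

\begin{proposition}\label{prop:key}
Let $\cN\subseteq\cM$ be open and nonempty, let $h_1,\dots,h_K$ be smooth tensors, and let $\varepsilon>0$. Let $c^{(j)}$ be weights such that $c^{(j)}_p\to0$ as $j\to\infty$ for each fixed $p$. For every sufficiently large $j$ there is $g\in\cN$ such that $\iota(g)=0$, $\rho(g)\leq K$, and
\begin{equation}\label{eq:key}
|z_i|\leq\varepsilon+\sum_pc^{(j)}_p\osc_p(g,h_i)\qquad\text{for all $z\in\cD_{c^{(j)}}(g)$ and all }i\leq K.
\end{equation}
\end{proposition}

\begin{proof}
Write $h_t=\sum t_ih_i$ for $t\in\R^K$. Write also $F=\sum_pc_p^{(j)}w_p$ and $\cD=\cD_{c^{(j)}}$. For a subspace $E\subseteq\R^K$, let $\pi_E$ be the orthogonal projection onto $E$. We call a pair $(g,E)$, with $g\in\cN$, \emph{$\sigma$-balanced} if
\begin{enumerate}[(i)]
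\item $|\pi_{E^\perp}z|<\sigma$ for all $z\in\cD(g)$;
\item there is a smooth function $q$ on $E$, with $|\nabla q(0)|<\sigma$, such that $t\mapsto F(g+h_t)+q(t)$ has a strict local minimum on $E$ at $t=0$.
\end{enumerate}
By Corollary \ref{cor:dini}, condition (ii) implies
\begin{equation}\label{eq:min}
\max_{z\in\cD(g)}\langle z,e\rangle\geq-\langle\nabla q(0),e\rangle\qquad\text{for all }e\in E.
\end{equation}

\emph{Step 1: a first balanced pair.} Let $\sigma_0=2^{-K-1}\varepsilon$. Choose $g_0\in\cN$ and a closed ball about $0\in\R^K$ on which $g_0+h_t\in\cN$. Let $\eta_j$ be the maximum of $|F(g_0+h_t)|$ on this ball. By the uniform Weyl law and the assumption on the weights, $\eta_j\to0$. A minimum point $t_0$ of $F(g_0+h_t)+|t|^2$ on the ball satisfies $|t_0|^2\leq2\eta_j$. For large $j$, it is an interior point and $2|t_0|<\sigma_0$. Then $(g_0+h_{t_0},\R^K)$ is $\sigma_0$-balanced, with $q(t)=|t_0+t|^2+|t|^2$. From now on $j$ is fixed.

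\emph{Step 2: making the family generic.} Suppose that $(g,E)$ is $\sigma$-balanced. We claim that there is a $\sigma$-balanced pair $(g',E)$ with
\begin{equation}\label{eq:generic}
\rho(g')+\iota(g')\leq\dim E.
\end{equation}
Choose a closed ball about $0\in E$ on which $0$ is the only minimum point of $F(g+h_t)+q(t)$. Let $b$ be small and in the residual set that Proposition \ref{prop:codim} provides for $g$ and $E$. Let $t_b$ minimize $F(g+b+h_t)+q(t)$ on the ball. By \eqref{eq:lip}, $t_b\to0$ as $b\to0$. So for small $b$ the point $t_b$ is interior, and $g'=g+b+h_{t_b}$ lies in $\cN$ and satisfies \eqref{eq:generic}. Condition (i) holds at $g'$ by upper semicontinuity. Condition (ii) holds with $q'(t)=q(t_b+t)+|t|^2$.

\emph{Step 3: lowering the dimension.} Suppose that the metric $g'$ of Step 2 has $\iota(g')=1$. Let $E'\subseteq E$ be the span of the vectors $\pi_E(z-z')$ with $z,z'\in\cD(g')$. Define a linear map $\Lambda:\cR(g')\to E$ by
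\[
\Big\langle\Lambda\Big(\sum d_aS_a\Big),t\Big\rangle=\sum d_a\int_{S_a}\tr_{S_a,g'}h_t\qquad(t\in E).
\]
If $z$ and $z'$ come from realizations $V_p$ and $V_p'$, then
\[
\pi_E(z-z')=\sum_p\frac{c_p^{(j)}}{\omega_p(g')}\,\Lambda(V_p-V_p').
\]
Hence $\dim E'\leq\rho(g')<\dim E$.

If $e\in E$ is orthogonal to $E'$, then $\langle z,e\rangle$ is the same for all $z\in\cD(g')$. Applying \eqref{eq:min} to $e$ and to $-e$ shows that this common value is $-\langle\nabla q'(0),e\rangle$. So the component of $z$ in $E\cap E'^\perp$ has norm less than $\sigma$. Together with (i), this gives $|\pi_{E'^\perp}z|<2\sigma$. Condition (ii) passes to $E'$ by restriction. Thus $(g',E')$ is $2\sigma$-balanced.

\emph{Step 4: conclusion.} Starting from Step 1, apply Step 2, and then alternate Steps 3 and 2 for as long as $\iota=1$. Step 3 occurs at most $K$ times. We end with a $2^K\sigma_0$-balanced pair $(g,E)$ such that $\iota(g)=0$ and $\rho(g)\leq K$.

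Let $e\in\R^K$ be a unit vector. Using \eqref{eq:min} for $\pi_Ee$ and (i) for $\pi_{E^\perp}e$, we find
\[
\max_{z\in\cD(g)}\langle z,e\rangle\geq-2^{K+1}\sigma_0=-\varepsilon.
\]
In particular, the $i$-th coordinate on $\cD(g)$ has maximum at least $-\varepsilon$ and minimum at most $\varepsilon$. The difference between its maximum and its minimum is $\sum_pc_p^{(j)}\osc_p(g,h_i)$. This proves \eqref{eq:key}.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}

It remains to bound the last term in \eqref{eq:key}.

\begin{lemma}\label{lem:log}
Suppose that $\iota(g)=0$, that $\rho(g)\leq K$, and that $C^{-1}p^{1/n}\leq\omega_p(g)\leq Cp^{1/n}$ for all $p$. Then for every continuous tensor $h$
\[
\sum_{p=1}^\infty\frac{\osc_p(g,h)}{p}\leq2(n^2-1)\,C^2\,3^K\|h\|_g.
\]
\end{lemma}

\begin{proof}
Since $\iota(g)=0$, Theorem \ref{thm:sharp} shows that every realization of every width has multiplicity one. So if $V,V'\in\cV_p(g)$ are distinct, then $d=V-V'$ belongs to the set $Q$ of nonzero relations with all coefficients in $\{-1,0,1\}$. An element of $\cR(g)$ is determined by $\rho(g)$ suitably chosen coefficients. Hence $\#Q\leq3^K$.

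For $d\in Q$, let $s(d)$ be the total area of the hypersurfaces with coefficient $1$. It equals the total area of those with coefficient $-1$. If $d=V-V'$ as above, then $s(d)\leq\omega_p(g)$. The components common to $V$ and $V'$ cancel, so
\[
|D_g(V,h)-D_g(V',h)|\leq2(n-1)\|h\|_g\,\frac{s(d)}{\omega_p(g)}.
\]
Therefore
\[
\sum_p\frac{\osc_p(g,h)}p\leq2(n-1)\|h\|_g\sum_{d\in Q}\ \sum_{p:\ \omega_p(g)\geq s(d)}\frac{s(d)}{p\,\omega_p(g)}.
\]
In the inner sum, $p\geq x:=(s(d)/C)^n$. For every $x>0$ we have $\sum_{p\geq x}p^{-1-1/n}\leq(n+1)x^{-1/n}$. So the inner sum is at most $Cs(d)(n+1)x^{-1/n}=(n+1)C^2$.
\end{proof}

\begin{lemma}\label{lem:ricci}
If $\Ric_g>0$ and $\rho(g)\leq K$, then $\cV_p(g)$ has more than one element for at most $K$ values of $p$.
\end{lemma}

\begin{proof}
Testing with the constant function shows that $\lambda(g,S)<0$ for every $S$. By Frankel's theorem \cite{Frankel}, closed embedded minimal hypersurfaces of metrics near $g$ are connected. Theorem \ref{thm:sharp} then shows that each element of $\cV_p(g)$ is a single prime object with multiplicity one.

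Distinct elements $S_0,\dots,S_l$ of $\cV_p(g)$ give $l$ independent relations $S_a-S_0$. So each $\cV_p(g)$ is finite. By Lemma \ref{lem:LS} the widths are strictly increasing, and therefore the sets $\cV_p(g)$ are pairwise disjoint. For each $p$ with $\#\cV_p(g)\geq2$, choose one relation $S-S'$ with $S,S'\in\cV_p(g)$ distinct. These relations involve disjoint sets of hypersurfaces, so they are independent. There are at most $K$ of them.
\end{proof}

Fix a sequence $\mathbf h_1,\mathbf h_2,\dots$ of smooth tensors that is dense among the continuous tensors.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $L_P=\sum_{p\leq P}1/p$. Define weights by $c_p^{(P)}=1/(pL_P)$ for $p\leq P$, and $c_p^{(P)}=0$ for $p>P$. For $K\geq1$, let $\cG_K$ be the set of $g\in\cM$ for which there is $P\geq K$ such that
\[
\Big|\sum_pc_p^{(P)}D_g(V_p,\mathbf h_i)\Big|<\frac1K\qquad\text{for all $i\leq K$ and all choices }V_p\in\cV_p(g).
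\]
This set is open by upper semicontinuity.

To see that it is dense, let $\cN\subseteq\cM$ be open and nonempty. After shrinking $\cN$, there is a constant $C$ such that, for all $g\in\cN$, we have $\|\mathbf h_i\|_g\leq C$ for $i\leq K$ and $C^{-1}p^{1/n}\leq\omega_p(g)\leq Cp^{1/n}$ for all $p$. Apply Proposition \ref{prop:key} with $\varepsilon=1/(2K)$, and then Lemma \ref{lem:log}. For every large $P$ we obtain a metric in $\cN$ at which all the sums above have absolute value at most
\[
\frac1{2K}+\frac{2(n^2-1)C^33^K}{L_P}.
\]
This is less than $1/K$ for large $P$. So $\cG_K$ meets $\cN$.

Now let $g$ belong to every $\cG_K$ and to the generic set of Corollary \ref{cor:unique}. Let $P_K\geq K$ be an integer given by the definition of $\cG_K$. Then $\sum_pc_p^{(P_K)}D_g(\Sigma_p,h)\to0$ as $K\to\infty$ for each $h=\mathbf h_i$. By \eqref{eq:bound} the same holds for every continuous $h$. Since $L_P/\log P\to1$, the theorem follows.
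\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $\cM^+$ be the set of metrics with positive Ricci curvature. Let $c^{(P)}$ be any sequence of weights that tends to $0$ at each fixed $p$, and put $\mu_P=\max_pc_p^{(P)}$. Let $h_1,\dots,h_K$ be members of the sequence $(\mathbf h_i)$, and let $J\geq1$. Consider the set of $g\in\cM^+$ for which there is $P\geq J$ such that
\begin{equation}\label{eq:ricci}
\Big|\sum_pc_p^{(P)}D_g(V_p,h_i)\Big|<2(n-1)K\mu_P\|h_i\|_g+\frac1J
\end{equation}
for all $i\leq K$ and all choices $V_p\in\cV_p(g)$. This set is open. It is dense in $\cM^+$ by Proposition \ref{prop:key}: at the metric provided there, Lemma \ref{lem:ricci} and \eqref{eq:bound} give
\[
\sum_pc_p^{(P)}\osc_p(g,h_i)\leq2(n-1)K\mu_P\|h_i\|_g.
\]
We use the following sequences of weights:
\begin{itemize}
\item $c_p^{(P)}$ proportional to $p^{1/n}$ for $p\leq P$, and zero otherwise;
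\item for each $m$, $c_p^{(P)}=1/m$ for $P<p\leq P+m$, and zero otherwise.
\end{itemize}
There are countably many choices of weights, tensors and $J$. Let $g$ belong to all the corresponding sets and to the generic set of Corollary \ref{cor:unique}.

For the first sequence of weights, $\mu_P\to0$. So for each $K$ there is $P_K\geq K$ such that $|\sum_pc_p^{(P_K)}D_g(\Sigma_p,\mathbf h_i)|<1/K$ for $i\leq K$. By \eqref{eq:bound}, these sums tend to $0$ for every continuous tensor. By the Weyl law, the $\ell^1$ distance between $c^{(P)}$ and the weights proportional to $|\Sigma_p|_g$, $p\leq P$, tends to $0$. Taking $h=fg$ proves (a).

For the other sequences, $\mu_P=1/m$. Letting $J\to\infty$ in \eqref{eq:ricci}, and approximating the given tensors uniformly by members of $(\mathbf h_i)$, proves (b).
\end{proof}

\section{Closed geodesics and geodesic nets that realize the widths}\label{sec:curves}

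For curves, realizations may have high multiplicity. The multiples of a single relation between lengths could then produce corners at all scales, and the count in Lemma \ref{lem:log} is not available. To prove Theorem \ref{thm3} we use only one parameter at a time, and afterwards select the indices. The argument applies to all three cases.

\begin{proposition}\label{prop:limsup}
For generic $g$, every choice of realizations $V_p\in\cV_p(g)$ and every continuous tensor $h$,
\[
\liminf_{p\to\infty}D_g(V_p,h)\leq0.
\]
\end{proposition}

\begin{proof}
Let $h$ be a member of $(\mathbf h_i)$ and let $J\geq1$. Let $\cG(h,J)$ be the set of metrics $g$ for which there is $p\geq J$ with $D_g(V,h)<1/J$ for all $V\in\cV_p(g)$. This set is open by upper semicontinuity.

Let $\cN$ be a neighbourhood of a metric $g$. Choose $s>0$, and $b$ in the residual set of Proposition \ref{prop:ae}, such that $g_{b,t}\in\cN$ for $0\leq t\leq s$. By the Weyl law there is $p\geq J$ with $w_p(g_{b,s})-w_p(g_{b,0})<s/J$. The derivative of the Lipschitz function $t\mapsto w_p(g_{b,t})$ is then less than $1/J$ on a subset of $[0,s]$ of positive measure. By Proposition \ref{prop:ae}, $g_{b,t}\in\cG(h,J)$ for almost every $t$ in this subset. So $\cG(h,J)$ is dense.

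A metric that lies in all the sets $\cG(h,J)$ satisfies the conclusion for each $\mathbf h_i$. By \eqref{eq:bound} it satisfies it for every continuous $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $g$ be as in Proposition \ref{prop:limsup}, and in case (H) also as in Corollary \ref{cor:unique}. Fix realizations $V_p$. We choose the indices by the classical greedy argument for averages in Hilbert space.

Let $(h_i)$ be a dense sequence in the unit ball of the continuous tensors, and put
\[
x_p=\big(2^{-i}D_g(V_p,h_i)\big)_{i\geq1}\in\ell^2.
\]
By \eqref{eq:bound}, $|x_p|\leq2k$. For $y\in\ell^2$ the tensor $h_y=\sum_i2^{-i}y_ih_i$ is continuous, and $\langle x_p,y\rangle=D_g(V_p,h_y)$. So $\liminf_p\langle x_p,y\rangle\leq0$ for every $y\in\ell^2$.

Put $p_1=1$. Given $p_1<\dots<p_N$, let $y_N=x_{p_1}+\dots+x_{p_N}$ and choose $p_{N+1}>p_N$ with $\langle x_{p_{N+1}},y_N\rangle\leq1$. Then
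\[
|y_{N+1}|^2\leq|y_N|^2+2+4k^2,
\]
and hence $|y_N|^2\leq(2+4k^2)N$. Thus $y_N/N\to0$. This is the required limit for each $h_i$, and \eqref{eq:bound} extends it to all continuous tensors.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Allard} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem{AA} W. K. Allard and F. J. Almgren, \emph{The structure of stationary one dimensional varifolds with positive density}, Invent. Math. \textbf{34} (1976), 83--97.

\bibitem{ACS} L. Ambrozio, A. Carlotto and B. Sharp, \emph{Compactness of the space of minimal hypersurfaces with bounded volume and $p$-th Jacobi eigenvalue}, J. Geom. Anal. \textbf{26} (2016), 2591--2601.

\bibitem{CM} O. Chodosh and C. Mantoulidis, \emph{The $p$-widths of a surface}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{137} (2023), 245--342.

\bibitem{DH} A. De Rosa and A. Halavati, \emph{The anisotropic Weyl law and Grassmannian equidistribution}, arXiv:2610.18599.

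\bibitem{Frankel} T. Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. (2) \textbf{83} (1966), 68--73.

\bibitem{Gromov} M. Gromov, \emph{Dimension, nonlinear spectra and width}, Geometric aspects of functional analysis, Lecture Notes in Math. 1317, Springer, 1988, 132--184.

\bibitem{Guth} L. Guth, \emph{Minimax problems related to cup powers and Steenrod squares}, Geom. Funct. Anal. \textbf{18} (2009), 1917--1987.

\bibitem{GL} L. Guth and Y. Liokumovich, \emph{Parametric inequalities and Weyl law for the volume spectrum}, arXiv:2202.11805.

\bibitem{Irie} K. Irie, \emph{Dense existence of periodic Reeb orbits and ECH spectral invariants}, J. Mod. Dyn. \textbf{9} (2015), 357--363.

\bibitem{Irie2} K. Irie, \emph{Equidistributed periodic orbits of $C^\infty$-generic three-dimensional Reeb flows}, J. Symplectic Geom. \textbf{19} (2021), 531--566.

\bibitem{IMN} K. Irie, F. C. Marques and A. Neves, \emph{Density of minimal hypersurfaces for generic metrics}, Ann. of Math. (2) \textbf{187} (2018), 963--972.

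\bibitem{LiLi} X. Li and Y. Li, \emph{A $C^\infty$ closing lemma for geodesic flows on surfaces via equidistribution in every conformal class}, arXiv:2612.50507.

\bibitem{LiStaffa} X. Li and B. Staffa, \emph{On the equidistribution of closed geodesics and geodesic nets}, arXiv preprint, 2022.

\bibitem{LMN} Y. Liokumovich, F. C. Marques and A. Neves, \emph{Weyl law for the volume spectrum}, Ann. of Math. (2) \textbf{187} (2018), 933--961.

\bibitem{LS} Y. Liokumovich and B. Staffa, \emph{Generic density of geodesic nets}, Selecta Math. (N.S.) \textbf{30} (2024).

\bibitem{LU} X. Liu and R. Ures, \emph{A smooth closing lemma for geodesic flows on closed surfaces}, arXiv:2612.39613.

\bibitem{MN} F. C. Marques and A. Neves, \emph{Morse index of multiplicity one min-max minimal hypersurfaces and topology}, Adv. Math. \textbf{378} (2021), 107527.

\bibitem{MNS} F. C. Marques, A. Neves and A. Song, \emph{Equidistribution of minimal hypersurfaces for generic metrics}, Invent. Math. \textbf{216} (2019), 421--443.

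\bibitem{Pitts} J. T. Pitts, \emph{Existence and regularity of minimal surfaces on Riemannian manifolds}, Mathematical Notes 27, Princeton University Press, 1981.

\bibitem{ECH} \emph{Right derivatives of ECH spectral invariants and applications}, arXiv:2612.45788.

\bibitem{Sharp} B. Sharp, \emph{Compactness of minimal hypersurfaces with bounded index}, J. Differential Geom. \textbf{106} (2017), 317--339.

\bibitem{Smale} S. Smale, \emph{An infinite dimensional version of Sard's theorem}, Amer. J. Math. \textbf{87} (1965), 861--866.

\bibitem{Staffa} B. Staffa, \emph{Bumpy metrics theorem for geodesic nets}, arXiv:2107.12446.

\bibitem{StaffaWeyl} B. Staffa, \emph{Weyl law for $1$-cycles}, arXiv:2410.23192.

\bibitem{Starr} R. M. Starr, \emph{Quasi-equilibria in markets with non-convex preferences}, Econometrica \textbf{37} (1969), 25--38.

\bibitem{WZ} Z. Wang and X. Zhou, \emph{Min-max minimal hypersurfaces with higher multiplicity}, arXiv:2201.06154.

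\bibitem{White} B. White, \emph{The space of minimal submanifolds for varying Riemannian metrics}, Indiana Univ. Math. J. \textbf{40} (1991), 161--200.

\bibitem{White2} B. White, \emph{On the bumpy metrics theorem for minimal submanifolds}, Amer. J. Math. \textbf{139} (2017), 1149--1155.

\bibitem{Zhou} X. Zhou, \emph{On the multiplicity one conjecture in min-max theory}, Ann. of Math. (2) \textbf{192} (2020), 767--820.

\end{thebibliography}

\end{document}
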